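# A short proof that admissible Jack superpolynomials span a super-Virasoro ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers, Lapointe and Mathieu proved that the admissible Jack superpolynomials at $\alpha=-(k+1)/(r-1)$ span an ideal that is stable under half of the super-Virasoro algebra. We give a short proof. We show that this span consists of the symmetric superpolynomials whose coefficients lie in one ideal of ordinary polynomials. The only inputs are the definition, recursion and symmetrization of nonsymmetric Jack polynomials at generic $\alpha$. As by-products, we prove their basis conjecture for $r=2$ and the divisibility part of their clustering conjecture.

## 1. Statement and background

Fix integers $N,k\ge1$ and $r\ge2$ with $\gcd(k+1,r-1)=1$, and put
$$\alpha_0=-\frac{k+1}{r-1}.$$
An expression that is rational in $\alpha$ is *regular* if it has no pole at $\alpha_0$.

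A *superpolynomial* is a polynomial in commuting variables $x_1,\dots,x_N$ and anticommuting variables $\theta_1,\dots,\theta_N$. It is *symmetric* if it is invariant under $S_N$ permuting both sets of variables simultaneously.

A *superpartition* of fermionic degree $m$ is a sequence of nonnegative integers
$$\Lambda=(\Lambda_1>\dots>\Lambda_m\,;\ \Lambda_{m+1}\ge\dots\ge\Lambda_N).$$
Let $\Lambda^*$ be its decreasing rearrangement. Let $\Lambda^\circledast$ be the decreasing rearrangement obtained after adding $1$ to each of the first $m$ entries. Row $p$ is *circled* if $\Lambda^\circledast_p=\Lambda^*_p+1$. Thus, for each $i\le m$, the first row of $\Lambda^*$ of length $\Lambda_i$ is circled. We call $\Lambda$ *admissible* if
$$\Lambda^\circledast_p-\Lambda^*_{p+k}\ge r\qquad(1\le p\le N-k).$$
Let $P_\Lambda$ be the monic Jack superpolynomial; see (F4) below.

**Theorem A** ([DLM, Proposition 4 and Theorem 11]). *If $\Lambda$ is admissible, then $P_\Lambda$ is regular. The complex span $\mathcal I$ of these superpolynomials at $\alpha_0$ is an ideal in the ring of symmetric superpolynomials. It is stable under every operator*
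$$\sum_{i=1}^N\Big(u(x_i,\theta_i)+v(x_i,\theta_i)\,\partial_{x_i}+w(x_i,\theta_i)\,\partial_{\theta_i}\Big),\tag{1}$$
*where $u,v,w$ are polynomials in one commuting and one anticommuting variable.*

In [DLM], stability is stated for two Lie superalgebras, both consisting of operators of the form (1). The first is the negative half of the super-Virasoro algebra:
$$L_n=\sum_i\Big(x_i^{1-n}\partial_{x_i}+\tfrac{1-n}2x_i^{-n}\theta_i\partial_{\theta_i}\Big),\qquad 
G_s=\sum_i x_i^{1/2-s}(\partial_{\theta_i}+\theta_i\partial_{x_i}),$$
for integers $n\le1$ and half-integers $s\le\frac12$. The second is the copy of $sl(1|2)$ generated by
$$\sum_i\theta_i\partial_{x_i},\qquad \sum_ix_i\partial_{\theta_i},\qquad \sum_i\theta_i\Big(x_i\partial_{x_i}+\frac N{\alpha_0}\Big),\qquad \sum_i\partial_{\theta_i}.$$

### Previous work

The case without anticommuting variables is due to Feigin, Jimbo, Miwa and Mukhin [FJMM], who used Pieri-type formulas. The proof in [DLM], the only proof of Theorem A that I know of, extends their method. It uses:

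- two Sekiguchi operators and a hook formula;
- a long analysis of pairs of permutations, to prove regularity for the neighbours of admissible superpartitions;
- five Pieri-type formulas, which rest on the norm, duality and factorization theorems for Jack superpolynomials.

Desrosiers and Gatica [DG] treated regularity for other symmetry types. They proved clustering for $k=1$ and for certain translation-invariant polynomials.

On the nonsymmetric side, Kasatani [K] introduced the admissible compositions used below. He proved the Macdonald analogue of our Proposition 2, using wheel conditions, duality and matching character bounds. A footnote in [DLM] points to his work for regularity and vanishing. Etingof and Stoica [ES] classified the submodules of the polynomial representation of the type A rational Cherednik algebra. Berkesch Zamaere, Griffeth and Sam [BGS] showed that admissible nonsymmetric Jack polynomials lie in the minimal nonzero submodule. They deduced clustering for symmetric Jack polynomials and left the superspace case open.

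### What is new

We prove the identity
$$\mathcal I=J[\theta]^{S_N}.\tag{2}$$
Here $J\subset\mathbb C[x_1,\dots,x_N]$ is the span of the admissible nonsymmetric Jack polynomials, and $J[\theta]$ is the space of superpolynomials with coefficients in $J$.

The key observation is that a superpartition is admissible exactly when the V-shaped composition
$$(\Lambda_1>\dots>\Lambda_m,\ \Lambda_N\le\dots\le\Lambda_{m+1})$$
is admissible. Given (2), the ideal property passes from $J$ to $\mathcal I$, and one computation handles all the operators (1).

None of the tools listed above for [DLM] is needed. We quote no result about special values of $\alpha$. In particular, the properties of $J$, although known in substance, are proved directly in Section 3.

Sections 2–5 prove Theorem A. Section 6 applies (2) to the conjectures of [DLM].

## 2. Standard facts at generic $\alpha$

A *composition* is an element $\eta\in\mathbb Z_{\ge0}^N$. Give position $i$ the *height*
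$$h_i=N\eta_i-i.$$
The heights are distinct modulo $N$. List them as $H_1>\dots>H_N$, and define the *rank* $\rho_i$ of position $i$ by $h_i=H_{\rho_i}$. Thus entries are ranked from largest to smallest, with ties broken from left to right. Put
$$\bar\eta_i=\alpha\eta_i+1-\rho_i,\qquad \delta_i(\eta)=\bar\eta_i-\bar\eta_{i+1}.$$

Let $K_{ij}$ exchange $x_i$ and $x_j$, and let $s_i=K_{i,i+1}$. We also write $s_i\eta$ for $\eta$ with entries $i$ and $i+1$ exchanged. With $D_{ij}=(x_i-x_j)^{-1}(1-K_{ij})$, the Dunkl and Cherednik operators are
$$T_i=\partial_{x_i}+\frac1\alpha\sum_{j\ne i}D_{ij},\qquad 
\xi_i=\alpha x_i\partial_{x_i}+\sum_{j<i}x_iD_{ij}+\sum_{j>i}x_jD_{ij}+1-i.$$

We use the following facts about the nonsymmetric Jack polynomials $E_\eta$ over $\mathbb Q(\alpha)$. The first three are due to Opdam and to Knop and Sahi; see [KS, 2.1, 2.4, 3.2, 4.2, 4.3]. The fourth is from [DLM03, Section 9] and may be taken as the definition of $P_\Lambda$.

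**(F1)** $E_\eta$ is homogeneous and equals $x^\eta$ plus monomials that are lower in a fixed partial order. It satisfies $\xi_iE_\eta=\bar\eta_iE_\eta$.

**(F2)** Put $\Phi f=x_Nf(x_N,x_1,\dots,x_{N-1})$ and $\Phi\eta=(\eta_2,\dots,\eta_N,\eta_1+1)$. Then $\Phi E_\eta=E_{\Phi\eta}$.

**(F3)** If $\eta_i=\eta_{i+1}$, then $s_iE_\eta=E_\eta$. If $\eta_i>\eta_{i+1}$, then
$$E_\eta=\big(s_i+\delta_i(\eta)^{-1}\big)E_{s_i\eta}.$$

**(F4)** For fixed $m$, put
$$U_\eta=\sum_{\sigma\in S_N}\sigma\big(\theta_1\cdots\theta_m\,E_\eta\big).$$
If $\Lambda$ has fermionic degree $m$, then $P_\Lambda$ is a nonzero rational number times $U_{\tilde\Lambda}$, where $\tilde\Lambda=(\Lambda_m,\dots,\Lambda_1,\Lambda_N,\dots,\Lambda_{m+1})$.

## 3. The ideal $J$

Put $M=N(r-1)$. The *gaps* of $\eta$ are the numbers
$$g_p=H_p-H_{p+k}\qquad(1\le p\le N-k).$$
No gap equals $M$, since heights are distinct modulo $N$.

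Call $\eta$ *admissible* if all its gaps exceed $M$. Call it *borderline* if one gap equals $M-1$ and all the others exceed $M$. If positions $i,j$ have ranks $p,p+k$, then $g_p=N(\eta_i-\eta_j)+j-i$. Hence
$$g_p>M\iff \eta_i-\eta_j\ge r,\ \text{ or }\ \big(\eta_i-\eta_j=r-1\text{ and }i<j\big).\tag{3}$$

The next lemma adapts the descent argument of [FJMM, Proposition 2.6].

**Lemma 1.** *If $\eta$ is admissible or borderline, then $E_\eta$ is regular.*

*Proof.* Suppose that a composition $\mu$ has $\bar\mu=\bar\eta$ at $\alpha_0$. We claim that $\mu=\eta$.

Let the position $i$ of rank $q$ in $\mu$ have rank $\sigma(q)$ in $\eta$. Then $(r-1)(\sigma(q)-q)=(k+1)(\mu_i-\eta_i)$. By coprimality, there is an integer $t_q$ with
$$\sigma(q)=q+(k+1)t_q,\qquad \mu_i=\eta_i+(r-1)t_q.$$
So the heights of $\mu$, in decreasing order, are $H_{\sigma(q)}+Mt_q$, where $H$ refers to $\eta$.

Suppose that $t$ drops at $q$, by $d=t_q-t_{q+1}\ge1$. Put $p=\sigma(q+1)$. Then $\sigma(q)=p+(k+1)d-1\ge p+kd$, so
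$$g_p+g_{p+k}+\dots+g_{p+(d-1)k}\ \le\ H_{\sigma(q+1)}-H_{\sigma(q)}\ <\ dM.$$
All gaps are at least $M+1$, except possibly one that equals $M-1$. Hence $d=1$ and $g_p$ is the exceptional gap. So $t$ drops at most once, and by at most $1$.

If $\sigma$ were not the identity, the first nonzero $t_q$ would be positive and the last would be negative. This requires a total drop of at least $2$. So $t=0$ and $\mu=\eta$, as claimed.

For each $\mu$ below $\eta$, we can therefore choose an index $j(\mu)$ with $\bar\mu_{j(\mu)}\ne\bar\eta_{j(\mu)}$ at $\alpha_0$. By (F1), $x^\eta$ equals $E_\eta$ plus a combination of these $E_\mu$. Consequently
$$E_\eta=\prod_{\mu<\eta}\frac{\xi_{j(\mu)}-\bar\mu_{j(\mu)}}{\bar\eta_{j(\mu)}-\bar\mu_{j(\mu)}}\ x^\eta,$$
which is regular. ∎

Let $J$ be the complex span of the $E_\eta$ at $\alpha_0$, for $\eta$ admissible.

**Proposition 2.** *$J$ is an ideal of $\mathbb C[x_1,\dots,x_N]$. It is stable under $S_N$ and under the operators $T_i$ at $\alpha_0$.*

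*Proof.* Let $\eta$ be admissible.

*Permutations.* We show that $s_iE_\eta\in J$. By (F3), we may assume $\eta_i\ne\eta_{i+1}$.

Suppose first that $s_i\eta$ is admissible. Name the two compositions so that $\eta_i>\eta_{i+1}$. Both $E_\eta$ and $E_{s_i\eta}$ are regular and monic, so (F3) shows that
$$\delta_i(\eta)^{-1}\text{ is regular whenever }\eta_i>\eta_{i+1}\text{ and both }\eta,\ s_i\eta\text{ are admissible.}\tag{4}$$
At $\alpha_0$, the span of $E_\eta$ and $E_{s_i\eta}$ therefore equals the span of $E_{s_i\eta}$ and $s_iE_{s_i\eta}$. This span is $s_i$-stable.

Suppose instead that $s_i\eta$ is not admissible. The swap preserves the rank of every entry. It lowers the height of the entry $\eta_i$ by $1$ and raises that of $\eta_{i+1}$ by $1$. No gap can equal $M$, so there is only one way to lose admissibility: positions $i,i+1$ have ranks $p,p+k$, and $g_p$ falls from $M+1$ to $M-1$.

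Thus $s_i\eta$ is borderline and $\eta_i-\eta_{i+1}=r-1$. At $\alpha_0$ we get $\delta_i(\eta)=\alpha_0(r-1)+k=-1$. By Lemma 1, we may specialize (F3) to obtain $E_\eta=(s_i-1)E_{s_i\eta}$. Hence
$$s_iE_\eta=-E_\eta\text{ at }\alpha_0\text{ whenever }\eta\text{ is admissible and }s_i\eta\text{ is not.}\tag{5}$$

*Multiplication.* The heights of $\Phi\eta$ are those of $\eta$, each increased by $1$. So a composition $\mu$ is admissible if and only if $\Phi\mu$ is. By (F2), $\Phi J\subset J$. Since $J$ is $S_N$-stable, this gives $x_NJ\subset J$, and then $x_iJ\subset J$ for all $i$.

*Dunkl operators.* Since $\xi_N=\alpha x_NT_N+1-N$, we have
$$\alpha_0\,x_NT_NE_\eta=(\alpha_0\eta_N+N-\rho_N)E_\eta.$$
If $\eta_N=0$, then $\rho_N=N$ and the right side vanishes. Otherwise $\eta=\Phi\mu$ with $\mu$ admissible, so $E_\eta\in x_NJ$. In both cases $T_NE_\eta\in J$. Conjugating by permutations gives the result for every $T_i$. ∎

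## 4. Symmetric superpolynomials with coefficients in $J$

Put $\mathcal J=J[\theta]^{S_N}$. The operators $K_{ij}$ and $T_i$ continue to act on the $x$ variables only.

**Proposition 3.** *$\mathcal J$ is an ideal in the ring of symmetric superpolynomials. It is stable under all the operators (1).*

*Proof.* The space $J[\theta]$ is an ideal in the ring of all superpolynomials, and it is stable under each $\partial_{\theta_i}$. The operators (1) preserve symmetry. So it only remains to show that
$$\sum_ix_i^n\theta_i^e\,\partial_{x_i}f\in J[\theta]\qquad\text{for } f\in\mathcal J,\ n\ge0,\ e\in\{0,1\}.$$

As $f$ is symmetric, exchanging $x_i,x_j$ in $f$ has the same effect as exchanging $\theta_i,\theta_j$. So $(1-K_{ij})f$ vanishes at $\theta_i=\theta_j$ and is a multiple of $\theta_i-\theta_j$. Since $(\theta_i-\theta_j)^2=0$, it follows that
$$\theta_i(1-K_{ij})f=\theta_j(1-K_{ij})f.$$
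Pairing the terms $(i,j)$ and $(j,i)$ in the Dunkl operators now gives
$$\sum_ix_i^n\theta_i^e\,\partial_{x_i}f=\sum_ix_i^n\theta_i^e\,T_if-\frac1{\alpha_0}\sum_{i<j}\frac{x_i^n-x_j^n}{x_i-x_j}\,\theta_i^e\,(1-K_{ij})f.$$
The fractions are polynomials, so the right side lies in $J[\theta]$ by Proposition 2. ∎

For $n=0$ and $e=1$, this identity says that the Dunkl–de Rham differential of [DJO] agrees with the exterior derivative on invariant forms.

## 5. The basis of $\mathcal J$

**Proposition 4.** *If $\Lambda$ is admissible, then $P_\Lambda$ is regular. These superpolynomials, at $\alpha_0$, span $\mathcal J$.*

*Proof.* Fix the fermionic degree $m$. The degree-$m$ part of $J[\theta]$ is spanned by the $S_N$-translates of $\theta_1\cdots\theta_mJ$. So the degree-$m$ part of $\mathcal J$ is spanned by the $U_\eta$ at $\alpha_0$, for $\eta$ admissible.

The product $\theta_1\cdots\theta_m$ changes sign under the transposition $(i,i+1)$ if $i<m$, and is fixed by it if $i>m$. For $\eta_i>\eta_{i+1}$, (F3) therefore gives, over $\mathbb Q(\alpha)$,
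$$U_\eta=\begin{cases}\big(\delta_i(\eta)^{-1}-1\big)\,U_{s_i\eta}&\text{if } i<m,\\[2pt] \big(\delta_i(\eta)^{-1}+1\big)\,U_{s_i\eta}&\text{if } i>m.\end{cases}\tag{6}$$

Call $\eta$ *reduced* if $\eta_1,\dots,\eta_m$ are distinct and $\eta_{m+1}\le\dots\le\eta_N$. Sorting each of these two blocks decreasingly gives a superpartition $\Lambda(\eta)$.

**Step 1. The $U_\eta$ with $\eta$ reduced and admissible already span.**

Suppose that the first block of $\eta$ has a repeated entry. Sorting that block increasingly with (6) makes $U_\eta$ a $\mathbb Q(\alpha)$-multiple of some $U_\mu$ with $\mu_i=\mu_{i+1}$ and $i<m$. By (F3), $U_\mu=-U_\mu$. So $U_\eta=0$.

Now let $\eta$ be admissible, with $\eta_i>\eta_{i+1}$ for some $i>m$. If $s_i\eta$ is not admissible, then $U_\eta=0$ at $\alpha_0$, by (5). If it is admissible, then $U_\eta$ is a multiple of $U_{s_i\eta}$ at $\alpha_0$, by (4) and (6). Induction on the number of inversions in the second block completes the step.

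**Step 2. As $\eta$ runs over the reduced admissible compositions, $\Lambda(\eta)$ runs over exactly the admissible superpartitions.**

Let $\eta$ be reduced. Each entry of the first block is the leftmost occurrence of its value. So the circled rows of $\Lambda(\eta)$ are the ranks of positions $1,\dots,m$.

Let positions $i,j$ have ranks $p,p+k$. The $p$th admissibility condition for $\Lambda(\eta)$ reads
$$\eta_i-\eta_j\ge r,\ \text{ or }\ \big(\eta_i-\eta_j=r-1\text{ and }i\le m\big).$$
This is (3) with $i\le m$ in place of $i<j$.

When $\eta_i>\eta_j$, the inequality $i<j$ implies $i\le m$, because the second block is weakly increasing. So if $\eta$ is admissible, then so is $\Lambda(\eta)$.

Conversely, given an admissible $\Lambda$, take $\eta=(\Lambda_1,\dots,\Lambda_m,\Lambda_N,\dots,\Lambda_{m+1})$. Its first block is decreasing, so $\eta_i>\eta_j$ and $i\le m$ together imply $i<j$. Hence $\eta$ is admissible.

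**Step 3. If $\eta$ is reduced and admissible, then $U_\eta=c(\alpha)P_{\Lambda(\eta)}$, where $c$ has neither a zero nor a pole at $\alpha_0$.**

Put $\Lambda=\Lambda(\eta)$ and $\lambda=\Lambda^*$. By (3), $\lambda_p-\lambda_{p+k}\ge r-1$ for all $p$.

Sorting the first block increasingly by adjacent swaps takes $\eta$ to $\tilde\Lambda$. By (6) and (F4), it suffices to show that each $\delta$ met on the way differs from $0$ and $1$ at $\alpha_0$.

Let the swapped entries have ranks $p<q$, so that $\lambda_p>\lambda_q$ and
$$\delta=\alpha_0(\lambda_p-\lambda_q)+q-p.$$
The entry of rank $q$ is the leftmost occurrence of its value, so $\lambda_{q-1}>\lambda_q$. If $\delta\in\{0,1\}$, coprimality gives an integer $t\ge1$ with
$$\lambda_p-\lambda_q=t(r-1),\qquad q-p=t(k+1)+\delta\ge tk+1.$$
But then
$$t(r-1)=\lambda_p-\lambda_q>\lambda_p-\lambda_{q-1}\ge\lambda_p-\lambda_{p+tk}\ge t(r-1),$$
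a contradiction.

Steps 2 and 3, with Lemma 1, show that $P_\Lambda$ is regular for admissible $\Lambda$. Steps 1–3 show that these superpolynomials span $\mathcal J$. ∎

Proposition 4 gives regularity and the identity (2). Together with Proposition 3, it proves **Theorem A**. ∎

**Remark.** Step 3 cannot be replaced by specializing (F4) directly, because $E_{\tilde\Lambda}$ may have a pole. For $k=1$ and $r=2$, the superpartition $\Lambda=(2,1,0;\,)$ is admissible and $\alpha_0=-2$. However, (F2) and (F3) give
$$E_{\tilde\Lambda}=E_{(0,1,2)}=x_2x_3^2+\frac{x_1x_2x_3}{\alpha+2}.$$
The proof of Proposition 4 in the arXiv version of [DLM] asserts that the Knop–Sahi denominator of $E_{\tilde\Lambda}$ is nonzero at $\alpha_0$. That assertion fails in this example, so the argument above also repairs that step.

## 6. Vanishing and clustering

This section is not needed for Theorem A. Assume $N\ge k+1$. For a set $B\subset\{1,\dots,N\}$ of size $k+1$, let $Z_B\subset\mathbb C^N$ be the subspace on which the variables $x_i$, $i\in B$, are equal.

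**Theorem B.**

1. *Every element of $\mathcal I$ vanishes on every $Z_B$.*
2. *Let $\Lambda$ be admissible of fermionic degree $m$. Let $\varphi$ be the coefficient of $\theta_1\cdots\theta_m$ in $P_\Lambda$ at $\alpha_0$. Put $\Delta=\prod_{i<j\le m}(x_i-x_j)$ and $a=|B\cap\{1,\dots,m\}|$. If $r>a$, then $\varphi/\Delta$ becomes divisible by $(x-x')^{r-a}$ when any $k$ of the variables indexed by $B$ are set to $x$ and the remaining one to $x'$.*
3. *If $r=2$, then $\mathcal I$ is the space of all symmetric superpolynomials that vanish when $x_1=\dots=x_{k+1}$.*

Part 1 is Proposition 13 of [DLM], and part 3 is their Conjecture 14. Part 2 is the divisibility assertion of their Conjecture 16. We do not address that conjecture's further assertion that the exponent is exact when $N\ge k+m+1$ and $r>m>0$.

*Proof.* We write $J_N$ and $\mathcal I_N$ to show the number of variables. We first restrict to fewer variables, as in [FJMM, Proposition 3.2].

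Since $\sum_iT_i=\sum_i\partial_{x_i}$, the ideal $J_N$ is stable under simultaneous translation of all variables.

Setting $x_N=0$ kills $E_\eta$ if $\eta_N>0$, by (F2). If $\eta_N=0$, it gives $E_{(\eta_1,\dots,\eta_{N-1})}$ [KS, Corollary 3.3]. The deleted position has rank $N$, so admissibility is preserved, by (3). Hence setting $x_N=0$ maps $J_N$ into $J_{N-1}$.

By translating before and after, the same holds when $x_N$ is set to any complex number. By iteration and symmetry, giving complex values to the variables outside $B$ maps $J_N$ into $J_{k+1}$.

*Part 1.* The zero composition with $k+1$ entries is not admissible. So the elements of $J_{k+1}$ vanish at the origin and, by translation, at every point $(t,\dots,t)$. Thus $J_N$ vanishes on $Z_B$, and (2) gives the claim.

*Part 2.* Give the variables outside $B$ complex values $z$, and translate the variables in $B$ by $t$. Then $\varphi$ becomes an element $\psi\in J_{k+1}$ that is antisymmetric in its first $a$ variables and symmetric in the others. By (2), $\psi$ is the coefficient of $\theta_1\cdots\theta_a$ in an element of $\mathcal I_{k+1}$ of fermionic degree $a$.

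Let $\Omega$ be an admissible superpartition with $k+1$ rows and $a$ circles. Then $\Omega_1^\circledast\ge r$, and at least $a-1$ other rows of $\Omega^\circledast$ have distinct positive lengths. So $P_\Omega$ has $x$-degree
$$|\Omega^\circledast|-a\ \ge\ r-a+\binom a2 .$$
Hence $\psi$ vanishes to at least this order at the origin.

For generic $z,t$, the same substitution makes $\Delta$ vanish to order exactly $\binom a2$. So every derivative of $\varphi/\Delta$ of order less than $r-a$ in the variables of $B$ vanishes at generic points of $Z_B$, and hence on all of $Z_B$. Taking the derivatives in $x'$ gives the divisibility.

*Part 3.* Let $F$ be the graded ideal of polynomials that vanish on every $Z_B$. We have shown that $J\subset F$. By (2), it suffices to prove $J=F$. We use a leading-monomial count in the spirit of [FS] and [K, Section 5].

Given $0\ne f\in F$, choose a monomial $x^\eta$ of $f$ that maximizes $\sum_ih_i^2$. Suppose that $\eta$ is not admissible. Since $M=N$, some gap is less than $N$. So there are a set $B$ of size $k+1$ and a real number $c$ with $|h_i-c|<N/2$ for all $i\in B$.

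Since $f$ vanishes on $Z_B$, it contains another monomial $x^{\eta+\nu}$, where $\nu\ne0$ is an integer vector supported on $B$ with $\sum_i\nu_i=0$. But
$$\sum_i(h_i+N\nu_i)^2-\sum_ih_i^2=N^2\sum_i\nu_i^2+2N\sum_i(h_i-c)\nu_i>N^2\sum_i\big(\nu_i^2-|\nu_i|\big)\ge0,$$
which contradicts maximality.

So every nonzero element of $F$ contains a monomial with admissible exponent. In each degree, the dimension of $F$ is therefore at most the number of admissible compositions. By (F1), that number is the dimension of $J$ in the same degree. Hence $J=F$. ∎
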